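\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\def\R{\mathbb R}
\def\a{\alpha}
\def\la{\lambda}
\def\E{\mathsf{E}}
\def\cA{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Remark}

\begin{document}

\begin{center}
\textbf{A SHORT PROOF OF A SUM--PRODUCT ESTIMATE BEYOND $4/3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
Annotation.
\end{center}

{\it \small
We give a short proof of the Konyagin--Shkredov estimate
$\max\{|A+A|,|AA|\}\gg |A|^{4/3+c}$ for finite $A\subset\R$, and of its analogue for quotients.
The Szemer\'edi--Trotter theorem is the only external result used. In particular, no higher energies are needed.
The proof allows any $c<1/276$.
}

\bigskip
\section{Introduction}
\bigskip

For a finite set $A\subset\R$ with $|A|\ge2$, its \textit{sum set}, \textit{product set} and \textit{quotient set} are
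$$A+A=\{a+b ~:~ a,b\in A\}\,,\qquad AA=\{ab ~:~ a,b\in A\}\,,$$
$$A/A=\{a/b ~:~ a,b\in A,\ b\neq0\}\,.$$
The problem of estimating $\max\{|A+A|,|AA|\}$ goes back to Erd\H{o}s and Szemer\'edi \cite{ES}.
The conjectured lower bound $|A|^{2-o(1)}$ has recently been disproved over $\R$ \cite{BSSZ}, and the true exponent is unknown.
The best lower bounds all start from an argument of Solymosi \cite{soly}.

\begin{theorem}
Let $A\subset\R$ be finite and let $\Pi$ be $AA$ or $A/A$. Then
\begin{equation}\label{f:sol}
|A+A|^2|\Pi|\gg \frac{|A|^4}{\log|A|}\,.
\end{equation}
\end{theorem}

This gives the exponent $4/3$ up to a logarithm. Konyagin and Shkredov \cite{KS1} were the first to pass it.

\begin{theorem}\label{t:KS}
Let $A\subset\R$ be finite and let $\Pi$ be $AA$ or $A/A$. Then for every $c<\frac1{20598}$
\begin{equation}\label{f:KS}
\max\{|A+A|,|\Pi|\}\gg_c |A|^{\frac43+c}\,.
\end{equation}
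\end{theorem}

For $\Pi=AA$ the range of $c$ was extended in \cite{KS2,RSS,Shakan}. It then reached $c<\frac2{1167}$ (Rudnev and Stevens \cite{RS}), $c<\frac2{951}$ (Bloom \cite{Bloom}), $c<\frac{10}{4407}$ (Cushman \cite{Cushman}) and $c<\frac1{303}$ (Zhang, Wang and Zeng \cite{ZWZ}), which is the best bound known to us.

The simplest of these proofs appears to be that of \cite{RS}. Like the others, it has two halves.
The first shows that if (\ref{f:sol}) is nearly sharp, then many elements of $A/A$ have many representations in $\Pi/\Pi$.
The second transfers this property to a large subset of $A$ and bounds the sum set of that subset from below.
A direct use of the Szemer\'edi--Trotter theorem at this stage returns exactly $4/3$.
One therefore needs a separate theorem on sum sets, proved by third energies together with either the eigenvalue method \cite{Sh} or a regularization lemma \cite{RS,Cushman}.
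The paper \cite{KS1} also uses the Balog--Szemer\'edi--Gowers theorem, and \cite{ZWZ} uses a decomposition theorem from \cite{Shakan}.

Our proof dispenses with the second half. It also gives a better exponent.

\begin{theorem}\label{t:main}
Let $A\subset\R$ be finite and let $\Pi$ be $AA$ or $A/A$. Then
\begin{equation}\label{f:main}
|A+A|^{54}\,|\Pi|^{38}\gg \frac{|A|^{123}}{\log^{28}|A|}\,.
\end{equation}
In particular, (\ref{f:KS}) holds for every $c<\frac1{276}$.
\end{theorem}

Here is the idea, in the critical case $|A|=n$, $|A+A|\approx|AA|\approx n^{4/3}$.
As in \cite{KS1}, Solymosi's count can be improved unless certain equations $\a_1a_1+\a_2a_2+\a_3a_3=0$ have about $n^{4/3}$ solutions in suitable subsets of $A$.
These solutions may be taken pairwise non-proportional.
The equations are \textit{homogeneous}, so on multiplying by the elements of $A$ we get about $n^{7/3}$ solutions in the corresponding subsets of $AA$.
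But an incidence count, Lemma \ref{l:equation}, allows only $O(n^{20/9})$.

This dilation step and Lemma \ref{l:equation} are the new ingredients. The others are borrowed, and we prove them in the form we need.
Adding points on lines through the origin is due to Solymosi \cite{soly}.
Grouping these lines, and the resulting equation in three variables, are due to Konyagin and Shkredov \cite{KS1}.
They also brought in the argument of Elekes and Ruzsa \cite{ER}, a variant of which ends the proof of Lemma \ref{l:groups}.
We use the Katz--Koester inclusion \cite{kk} in the form given in \cite{RS}.
Creating incidences by writing one variable as a quotient in many ways goes back to Elekes \cite{Elekes}.

\bigskip
\section{Definitions and preliminary results}
\bigskip

The constants in $\ll$, $\gg$ and $O(\cdot)$ are absolute unless a subscript indicates otherwise.
For a finite set $A\subset\R_{>0}$ and $\la>0$ put
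$$A_\la=\{a\in A ~:~ \la a\in A\}\,,$$
and define $\Pi_\la$ in the same way for a set $\Pi$. Then $\sum_\la|A_\la|=|A|^2$.
The \textit{multiplicative energy} $\E^\times(A)=\sum_\la|A_\la|^2$ counts the solutions in $A$ of $a_1/a_2=a_3/a_4$, or equally of $a_1a_4=a_2a_3$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{f:CS}
\E^\times(A)\,|\Pi|\ge|A|^4\qquad\text{for }\Pi=AA\text{ and for }\Pi=A/A\,.
\end{equation}

We use the two usual forms of the Szemer\'edi--Trotter theorem \cite{SzT}.

\begin{theorem}\label{t:ST}
There are $O((NL)^{2/3}+N+L)$ incidences between $N$ points and $L$ lines in $\R^2$.
For $k\ge2$, the number of lines containing at least $k$ of $N$ given points is $O(N^2/k^3+N/k)$.
\end{theorem}

The following consequence is well known; compare \cite[Lemma 1.7]{GS}.

\begin{lemma}\label{l:slopes}
Let $U=U_1\times U_2$ and $V=V_1\times V_2$ be subsets of $\R^2$, where $|U_i|\le u$, $|V_i|\le v$ and $u\le v$.
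Let $X\subset\R$ with $1\le|X|\le u^2$.
Then the number of pairs of distinct points $\mathbf p\in U$, $\mathbf q\in V$ joined by a line with slope in $X$ is
$O((uv)^{3/2}|X|^{1/2})$.
\end{lemma}
{\bf Proof of the lemma.}
Let $\ell$ run over the lines with slope in $X$. Then $\sum_\ell|\ell\cap U|\le u^2|X|$.
No line contains more than $u$ points of $U$, so by Theorem \ref{t:ST} only $O(u^4/k^3)$ lines contain at least $k\ge2$ of them.
Taking $k=2u|X|^{-1/2}$ and splitting the lines with at least $k$ points dyadically, we get
$$\sum_\ell|\ell\cap U|^2\ll ku^2|X|+\sum_{j\ge0}\frac{u^4}{2^jk}\ll u^3|X|^{1/2}\,.$$
Likewise $\sum_\ell|\ell\cap V|^2\ll v^3|X|^{1/2}$.
It remains to apply the Cauchy--Schwarz inequality to $\sum_\ell|\ell\cap U||\ell\cap V|$. \hfill$\Box$

\bigskip
\section{The proof of the main result}
\bigskip

Both lemmas of this section concern the equation
\begin{equation}\label{f:eq}
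\a_1x_1+\a_2x_2+\a_3x_3=0\,,
\end{equation}
where $\a_1,\a_2,\a_3$ are nonzero real numbers.
The first says that, whatever the set $\Pi$, this equation has few solutions in typical sets $\Pi_\la$.
In both lemmas $\la_1,\la_2,\la_3$ are allowed to coincide.

\begin{lemma}\label{l:equation}
Let $\Pi\subset\R_{>0}$ be finite and let $S\subseteq\Pi/\Pi$ be nonempty.
There is a set $S'\subseteq S$ with $|S'|\ge|S|/2$ such that, for all $\la_1,\la_2,\la_3\in S'$, every equation (\ref{f:eq}) has
$O(|\Pi|^2|S|^{-1/3})$ solutions with $x_i\in\Pi_{\la_i}$.
\end{lemma}
{\bf Proof of the lemma.}
For $x\in\Pi$ let $w(x)$ be the number of $\mu\in S$ with $x\in\Pi_\mu$. Changing the order of summation gives
$$\sum_{\la\in S}\,\sum_{x\in\Pi_\la}\frac1{w(x)}\le|\Pi|\,.$$
Let $S'$ consist of those $\la$ for which the inner sum is at most $2|\Pi|/|S|$.
Then $|S'|\ge|S|/2$, and for $\la\in S'$ and $t\ge1$
\begin{equation}\label{f:light}
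|\{x\in\Pi_\la ~:~ w(x)<2t\}|\le N_t:=\frac{4t|\Pi|}{|S|}\,.
\end{equation}

Every solution satisfies $t\le\max_i w(x_i)<2t$ for some $t\in\{1,2,4,\dots\}$ with $t\le|S|$.
Fix $t$. By symmetry, at the cost of a factor $3$, we need only count the solutions with $w(x_3)\ge t$.
By (\ref{f:light}), each of $x_1,x_2$ is confined to a set of at most $N_t$ elements.
Each solution gives at least $t$ pairs $(\mu,q)\in S\times\Pi$ with $x_3=q/\mu$.
For each such pair, the point $(q,x_1)$ lies on the line
$$\{(x,y) ~:~ \a_1y+\a_2x_2+\a_3x/\mu=0\}\,.$$
The line determines $(\mu,x_2)$, so all these incidences are different.
They involve at most $N_t|\Pi|$ points and $N_t|S|$ lines.
By Theorem \ref{t:ST}, the number of solutions belonging to $t$ is
$$\ll\frac{(N_t^2|\Pi||S|)^{2/3}+N_t|\Pi|+N_t|S|}{t}
\ll\frac{t^{1/3}|\Pi|^2}{|S|^{2/3}}+\frac{|\Pi|^2}{|S|}+|\Pi|\,.$$
Since $|S|\le|\Pi|^2$, each of the last two terms is at most $|\Pi|^2|S|^{-1/2}$.
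Summing over $t$, we obtain
$$O\left(|\Pi|^2|S|^{-1/3}+|\Pi|^2|S|^{-1/2}\log(2|S|)\right)=O\left(|\Pi|^2|S|^{-1/3}\right)$$
solutions in all. \hfill$\Box$

\bigskip

The second lemma is a version of the grouping argument of \cite{KS1}.
Its hypothesis limits the number of solutions of (\ref{f:eq}) only up to proportionality.

\begin{lemma}\label{l:groups}
Let $A\subset\R_{>0}$ be finite, let $\tau\ge1$ be an integer, and let $S\subseteq A/A$ be a nonempty set with $|A_\la|\ge\tau$ for all $\la\in S$.
Let $R>0$. Suppose that, for all $\la_1,\la_2,\la_3\in S$ and every equation (\ref{f:eq}), the ratio $x_2/x_1$ takes at most $R$ values on the solutions with $x_i\in A_{\la_i}$. Then
\begin{equation}\label{f:groups}
|A+A|^2\gg\tau^2|S|\cdot\min\left\{|S|,\,(\tau^2/R)^{1/9}\right\}.
\end{equation}
\end{lemma}
{\bf Proof of the lemma.}
As $|A+A|\ge\tau$, we may assume that $|S|\ge2$.
Let $M_0$ be the minimum in (\ref{f:groups}) and put $M=\max\{2,\lfloor\varepsilon M_0\rfloor\}$, where $\varepsilon\in(0,1)$ is a small absolute constant.
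Then $M\le|S|$, so $S$ contains at least $|S|/(2M)$ disjoint groups of $M$ consecutive elements.

Consider a group $\la_1<\dots<\la_M$. Choose $P_i\subseteq A_{\la_i}$ with $|P_i|=\tau$ and put
$$\cA_i=\{(a,\la_ia) ~:~ a\in P_i\}\subseteq A\times A\,.$$
For $i\ne j$ the set $\cA_i+\cA_j$ consists of $\tau^2$ points $(x,y)\in(A+A)\times(A+A)$, all with $\la_1<y/x<\la_M$.
Hence different groups give different points.
We claim that \textit{at least a quarter of the points of each set $\cA_i+\cA_j$ lie in none of the other $\binom M2-1$ such sets}.
This suffices, because then
$$|A+A|^2\ge\frac{|S|}{2M}\binom M2\frac{\tau^2}4\gg\tau^2|S|M\gg\tau^2|S|M_0\,.$$

The claim is trivial for $M=2$. So let $M\ge3$, in which case $M^9R\le\varepsilon^9\tau^2$.
Fix $i\ne j$, and let $G$ be the set of $(a,b)\in P_i\times P_j$ such that
$$(a,\la_ia)+(b,\la_jb)\in\cA_k+\cA_l\quad\text{for some }k\ne l\text{ with }\{k,l\}\ne\{i,j\}\,.$$
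Suppose, contrary to the claim, that $|G|>3\tau^2/4$.
For each $(a,b)\in G$ fix such indices $k,l$, named so that $l\notin\{i,j\}$, and call $l$ the \textit{colour} of $(a,b)$.
The linear form $y-\la_lx$ vanishes on $\cA_l$. Applying it, we find
\begin{equation}\label{f:collision}
\beta_la+\gamma_lb\in(\la_k-\la_l)P_k\,,\qquad\text{where }\ \beta_l=\la_i-\la_l,\ \ \gamma_l=\la_j-\la_l\,.
\end{equation}
All three coefficients are nonzero, so for fixed $k,l$ the ratio $b/a$ takes at most $R$ values.
Therefore the set $X=\{b/a : (a,b)\in G\}$ satisfies
$$1\le|X|\le\min\{M^2R,\,\tau^2\}\,.$$
Also by (\ref{f:collision}), for every pair of colour $l$ the number $\beta_la+\gamma_lb$ lies in the set $W_l=\bigcup_{k\ne l}(\la_k-\la_l)P_k$, and $|W_l|\le M\tau$.

Now consider the $\tau^4$ quadruples with $a,a'\in P_i$ and $b,b'\in P_j$. Each of the conditions
$$(a,b)\in G\,,\qquad(a,b')\in G\,,\qquad(a',b)\in G$$
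fails for less than a quarter of them.
So there are colours $l,m$ and at least $\tau^4/(4M^2)$ quadruples for which all three conditions hold, $(a,b')$ has colour $l$, and $(a',b)$ has colour $m$.
To each of these quadruples assign the points
$$\mathbf p=\left(\frac{\gamma_lb'}{\beta_l},\,\frac{\beta_ma'}{\gamma_m}\right),\qquad
\mathbf q=\mathbf p+(a,b)=\left(\frac{\beta_la+\gamma_lb'}{\beta_l},\,\frac{\beta_ma'+\gamma_mb}{\gamma_m}\right).$$
They are distinct, they determine the quadruple, and the line through them has slope $b/a\in X$. Moreover,
$$\mathbf p\in(\gamma_l/\beta_l)P_j\times(\beta_m/\gamma_m)P_i\,,\qquad \mathbf q\in\beta_l^{-1}W_l\times\gamma_m^{-1}W_m\,.$$
Lemma \ref{l:slopes} with $u=\tau$ and $v=M\tau$ gives
$$\frac{\tau^4}{M^2}\ll(M\tau^2)^{3/2}(M^2R)^{1/2}\,,$$
that is, $\tau^2\ll M^9R\le\varepsilon^9\tau^2$. The implied constant does not depend on $\varepsilon$, so this is impossible for small $\varepsilon$. The claim follows. \hfill$\Box$

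\bigskip

We now join the two lemmas by dilating solutions.

\bigskip

\noindent{\bf Proof of Theorem \ref{t:main}.}
We may assume that $|A|$ is large.
One of the sets $A$, $-A$ has at least $(|A|-1)/2$ positive elements, so we may also assume that $A\subset\R_{>0}$.
Put $n=|A|$ and $\E=\E^\times(A)$.
The $\la$ with $|A_\la|<\E/(2n^2)$ contribute at most $\E/2$ to the sum $\E=\sum_\la|A_\la|^2$.
Split the other $\la$ into $O(\log n)$ classes $\tau\le|A_\la|<2\tau$, where $\tau=2^j\lceil\E/(2n^2)\rceil$, $j\ge0$.
Let $S$ be the class with the largest contribution. By (\ref{f:CS}),
\begin{equation}\label{f:level}
\frac{n^2}{2|\Pi|}\le\tau\le n\,,\qquad\tau^2|S|\gg\frac{n^4}{|\Pi|\log n}\,.
\end{equation}

Put $B=A$ if $\Pi=AA$, and $B=\{1/a : a\in A\}$ if $\Pi=A/A$.
For every $h\in B$ we have $hA\subseteq\Pi$, and hence
\begin{equation}\label{f:KK}
hA_\la\subseteq\Pi_\la\,.
\end{equation}
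In particular $S\subseteq\Pi/\Pi$. Let $S'\subseteq S$ be the set given by Lemma \ref{l:equation}.

Take $\la_1,\la_2,\la_3\in S'$ and an equation (\ref{f:eq}), and suppose that $x_2/x_1$ takes $r$ values on its solutions with $x_i\in A_{\la_i}$.
Choose one solution for each value and form the triples $(hx_1,hx_2,hx_3)$, $h\in B$.
These are $rn$ different solutions of the same equation, and by (\ref{f:KK}) they lie in $\Pi_{\la_1}\times\Pi_{\la_2}\times\Pi_{\la_3}$.
So $rn\ll|\Pi|^2|S|^{-1/3}$.
Thus Lemma \ref{l:groups} applies to $S'$ with $R\ll|\Pi|^2n^{-1}|S|^{-1/3}$, and gives
$$|A+A|^2\gg\tau^2|S|\cdot\min\left\{|S|,\,\left(\tau^2n|S|^{1/3}|\Pi|^{-2}\right)^{1/9}\right\}.$$

If the minimum is the second term, we take the $27$th power and use (\ref{f:level}):
$$|A+A|^{54}\gg\frac{(\tau^2|S|)^{28}\,\tau^4n^3}{|\Pi|^{6}}\gg\frac{n^{123}}{|\Pi|^{38}\log^{28}n}\,.$$
If it is the first term, then $|A+A|\gg\tau|S|\gg n^3/(|\Pi|\log n)$ by (\ref{f:level}), and so
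$$|A+A|^{54}|\Pi|^{38}\ge n^{16}\left(|A+A||\Pi|\right)^{38}\gg\frac{n^{130}}{\log^{38}n}\gg n^{123}\,.$$
This proves (\ref{f:main}). The last assertion follows because $\frac{123}{54+38}=\frac43+\frac1{276}$. \hfill$\Box$

\bigskip

\begin{note}{\rm
The paper \cite{KS1} also contains two bounds for sets with $|\Pi|\le Kn$, where $n=|A|$:
$$|A+A|\gtrsim n^{\frac{49}{32}}K^{-\frac{19}{32}}\,,\qquad|A+A|\gtrsim n^{\frac{19}{12}}K^{-\frac56}\,.$$
Here $\gtrsim$ hides powers of $\log n$. In this notation (\ref{f:main}) gives $|A+A|\gtrsim n^{85/54}K^{-19/27}$.
That implies the first bound for $K\le n^{1/3}$, and (\ref{f:sol}) implies it for $K\ge n^{1/3}$.

The second bound follows from (\ref{f:main}) for $K\ge n^{1/14}$.
To get it for all $K$, estimate $|G|$ in the proof of Lemma \ref{l:groups} directly, as in \cite{KS1}.
Each element of $P_k$ has $n$ representations $q/h$ with $q\in\Pi$, $h\in B$.
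Apply Theorem \ref{t:ST} as in Lemma \ref{l:equation}, now to $\tau|\Pi|$ points and $\tau n$ lines, and recall that $n\le|\Pi|\le n^2$.
It shows that for fixed $k,l$ at most $\sigma=C\tau^{4/3}|\Pi|^{2/3}n^{-1/3}$ pairs satisfy (\ref{f:collision}), where $C$ is an absolute constant.
Hence $|G|\le M^2\sigma$, and (\ref{f:groups}) holds with $(\tau^2/\sigma)^{1/2}$ in place of $(\tau^2/R)^{1/9}$.
By (\ref{f:level}),
$$|A+A|\gtrsim\min\left\{n^3|\Pi|^{-1},\,n^{\frac{29}{12}}|\Pi|^{-\frac56}\right\}
=n^{\frac{29}{12}}|\Pi|^{-\frac56}\ge n^{\frac{19}{12}}K^{-\frac56}\,.$$
}\end{note}

\end{document}
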